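# Sharp Bounds on Wounded-Quark Multiplicities at Relativistic Ion Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed-form limits on the charged-particle multiplicity that a wounded-parton model with $N$ partons per nucleon can produce in p–A and A–A collisions. If the partons are independent, given an arbitrary collective state of the nucleon, the multiplicity per participant pair cannot exceed the inelastic p–p value by more than the factor $x(2-x)/[1-(1-x)^{2/N}]$, where $x=2\sigma_{el}/\sigma_{tot}$. This holds for every parton density, interaction profile and nuclear geometry, and the factor cannot be lowered. We also obtain a minimum-bias bound that needs only the rms radius of the nucleus, and a fluctuation bound valid for arbitrarily correlated partons. Central Pb–Pb data at 5.02 TeV give $N\ge3.7\pm0.3$. All models with three independent quarks are therefore disfavoured, at about 2.5 standard deviations, provided every inelastic collision wounds a quark. Recent O–O data point the same way.

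## 1 Introduction

A central aim of heavy-ion experiments is to identify the degrees of freedom that deposit entropy at the start of a collision. Charged-particle multiplicities are the simplest evidence available. If one mechanism operates in proton–proton (p–p), proton–nucleus (p–A) and nucleus–nucleus (A–B) collisions, their yields should be related by counting sources.

The counting was first done with wounded nucleons [1] and soon extended to wounded quarks [2]. The quark version was revived for RHIC data in Ref. [3]. Kumar, Singh, Srivastava and Singh [4] related the three kinds of collision through the mean numbers of wounded quarks and of quark collisions. They took the quark–nucleon cross section to be one third of the nucleon–nucleon one, and read their agreement with data as a sign of a universal mechanism.

Later work tied the nucleon structure to elastic scattering. Białas and Bzdak [5] did this for quarks and diquarks, and noticed that the number of wounded constituents then depends little on the details of their model. Bożek, Broniowski and Rybczyński [6] fitted a three-quark Monte Carlo model to the inelastic profile. Loizides [7] varied the number of constituents and favoured three to five. Most recently, Samanta, Bożek and Broniowski [8] found that four or five partons describe O–O, Ne–Ne, Xe–Xe and Pb–Pb multiplicities, while three do significantly worse. Each of these results is a fit with a chosen parton density and collision profile. They leave open whether another geometry would rescue three quarks, and whether the fitted number measures anything.

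In this paper we replace the fit by inequalities. The idea of constraining wounded constituents by elastic scattering is that of Refs. [5,6]. What we add is the exact optimum over all geometries with independent partons, and its consequences for nuclei. Section 2 defines the models and gives the derivations. Section 3 compares them with data and discusses their limits, and Section 4 concludes.

## 2 Description of Model

We use three assumptions and say where each is needed.

**(A) Collisions.** A nucleon has a random collective state $\xi$ and $N\ge2$ partons with random states $u_1,\dots,u_N$, which include their transverse positions. The distribution is rotation invariant and symmetric in the parton labels. The states of different nucleons are independent of each other and of the nucleon centres. Given the states, pairs of partons from opposite sides collide independently, with an arbitrary probability $p(u_i,\xi,u'_j,\xi';\mathbf b)$ that treats both sides alike. A parton is wounded if it collides at least once. A nucleon–nucleon collision is inelastic if and only if some parton is wounded.

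**(B) Emission.** Wounded partons contribute independently, with a common distribution of mean $m$, to the multiplicity $n$ in a window symmetric about $\eta=0$.

**(C) Independence.** Given $\xi$, the $u_i$ are independent and identically distributed.

Assumption (C) allows any density and any event-by-event fluctuation of the size, shape or strength of the nucleon. It does not allow repulsion between partons or a centre-of-mass constraint.

### 2.1 Wounded Partons in p–p Collisions

Let $G(b)$ be the probability of an inelastic collision at impact parameter $b$, and $g(b)$ the probability that a given parton is wounded. Define

$$\sigma_{in}=\int G\,d^2b,\qquad \sigma_q=\int g\,d^2b,\qquad K=\frac{\sigma_{in}}{\sigma_q}. \tag{1}$$

Here $\sigma_q$ is the parton–nucleon cross section. Assumption (A) gives $G/N\le g\le G$, so $1\le K\le N$. The mean number of wounded partons in an inelastic event is $2N/K$. With (B), the inelastic p–p multiplicity is

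$$n_{pp}=2mN/K. \tag{2}$$

Ref. [4] takes $K=N=3$.

Now assume (C). Fix the whole state of the target and the collective state of the projectile. The projectile partons then escape independently, each with the same probability $q$. Averaging over the fixed variables gives $1-G=\langle q^N\rangle$ and $1-g=\langle q\rangle$. Since $\langle q^N\rangle\ge\langle q\rangle^N$,

$$g(b)\ \ge\ g_N(b)\equiv 1-[1-G(b)]^{1/N}. \tag{3}$$

Unitarity gives $1-G=|S|^2$, where $S(b)$ is the elastic $S$-matrix element. Put $\Gamma=1-|S|$ and

$$x=\frac{\int\Gamma^2d^2b}{\int\Gamma\,d^2b}=\frac{2(\sigma_{el}-\delta)}{\sigma_{tot}-\delta},\qquad \delta=2\int(|S|-\mathrm{Re}\,S)\,d^2b. \tag{4}$$

For a purely absorptive amplitude $\delta=0$ and $x=2\sigma_{el}/\sigma_{tot}$.

We can write $g_N=\Gamma h(\Gamma)$, with

$$h(\Gamma)=\frac{1-(1-\Gamma)^{2/N}}{\Gamma}=\sum_{k\ge1}c_k\Gamma^{k-1}.$$

Because $2/N\le1$, all the binomial coefficients $c_k$ are non-negative, so $h$ is convex and non-decreasing. Jensen's inequality with weight $\Gamma\,d^2b$ gives $\sigma_q\ge h(x)\int\Gamma\,d^2b$. Also $\sigma_{in}=(2-x)\int\Gamma\,d^2b$. Dividing, we find that **every model obeying (A) and (C) satisfies**

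$$\boxed{\,K\ \le\ K_N(x)\equiv\frac{x(2-x)}{1-(1-x)^{2/N}}\,} \tag{5}$$

The function $K_N=(2-x)/h(x)$ decreases with $x$. It reaches the additive value $N$ only for a transparent proton, $x\to0$.

**These bounds are attained.** Put all partons at the nucleon centre and let $\xi$ be uniform on $[0,1)$. Choose a function $a(b)$ with $0\le a\le G$. Set $p=1$ when $\xi+\xi'$ (mod 1) is below $a(b)$. Otherwise set $p=p_0(b)$, where $(1-a)(1-p_0)^{N^2}=1-G$.

This model obeys (A) and (C), reproduces any prescribed $G$, and has

$$1-g=(1-a)(1-p_0)^N=(1-a)^{1-1/N}(1-G)^{1/N}. \tag{6}$$

As $a$ runs from $0$ to $G$, $g$ runs from $g_N$ to $G$. Hence $g_N\le g\le G$ is exactly the set of possible profiles. With $a=0$ and a grey disc of height $\Gamma=x$, Eq. (5) is an equality.

The construction also shows that mean yields need not determine $N$. Given $\xi$, different target nucleons wound a parton independently, each with probability $g$. For any arrangement of nucleons, the mean yield in this family therefore depends only on $g$ and $mN$. Since $g_N$ decreases with $N$, every larger $N$ reproduces the same $G$ and the same mean yields.

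### 2.2 Total Mean Multiplicity in p–A and A–B Collisions

In this subsection the nucleon centres of a nucleus are drawn independently from a transverse density $t_A(\mathbf s)$, with zero mean and second moment $\langle s^2\rangle_A$. The nucleus may afterwards be shifted to its centre of mass, which changes no integral over impact parameter.

Let $\sigma_{qA}$ be the cross section for a given parton to be wounded by nucleus $A$. The counting of Ref. [1] gives $\sigma_{AB}\langle n\rangle_{AB}=mN(A\sigma_{qB}+B\sigma_{qA})$ for minimum-bias events. With Eq. (2),

$$R_{AB}\equiv\frac{\sigma_{AB}\langle n\rangle_{AB}}{AB\,\sigma_{in}n_{pp}}=\frac{R_A+R_B}{2},\qquad R_A=\frac{\sigma_{qA}}{A\sigma_q}. \tag{7}$$

For a proton, $R_1=1$.

Fix the state $X$ of the projectile nucleon, and let $g_X$ be the corresponding wounding profile, with average $g$. Then

$$\sigma_{qA}=\int d^2s\,\big\langle1-(1-z)^A\big\rangle,\qquad z=(t_A*g_X)(\mathbf s).$$

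We bound this by a moment inequality of the type introduced by Carlson [9]. For $0\le z\le1$ and $y\ge0$,

$$1-(1-z)^A\le Ayz+C(y). \tag{8}$$

Here $C(y)=1-Ay+(A-1)y^{A/(A-1)}$ for $y\le1$, and $C=0$ for $y>1$. This follows by maximizing the left side minus $Ayz$ over $z$. Direct integration gives $\int_0^1C\,dy=A/[2(2A-1)]$.

Take $y=s^2/L$, average over $X$ and integrate over $\mathbf s$:

$$\sigma_{qA}\le\frac{AI}{L}+\frac{\pi AL}{2(2A-1)},\qquad I=\int g(b)\left[\langle s^2\rangle_A+b^2\right]d^2b .$$

The best choice of $L$ gives

$$R_A\le\frac1{\sigma_q}\sqrt{\frac{2\pi I}{2A-1}}. \tag{9}$$

It remains to remove the unknown $g$. Suppose $g_*\le g\le G$. We may take $g_*=g_N$ under (C), and $g_*=G/N$ for arbitrary correlations. Let $\sigma_*=\int g_*d^2b$, and let $\ell$ satisfy $\int b^2g_*d^2b\le\ell\sigma_*$. Put

$$M=\langle s^2\rangle_A+\ell,\qquad T=\int G\,(b^2-M-\ell)_+\,d^2b .$$

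Apply $\langle s^2\rangle_A+b^2\le2M+(b^2-M-\ell)_+$ to the non-negative function $g-g_*$, which is at most $G$. This gives

$$I\le M\sigma_*+2M(\sigma_q-\sigma_*)+T\le(M\sigma_*+T)(\sigma_q/\sigma_*)^2,$$

where the last step uses $2r-1\le r^2$ and $r=\sigma_q/\sigma_*\ge1$. Therefore

$$\boxed{\,R_A\le\frac1{\sigma_*}\sqrt{\frac{2\pi(M\sigma_*+T)}{2A-1}}\,} \tag{10}$$

The finite mass number and the finite interaction range are both included. The only nuclear input is the rms radius.

The step leading to Eq. (9) loses little for light nuclei. Take large $A$, no fluctuations of $g_X$, and a Gaussian $t_A*g$ of central opacity 3. The exact $R_A$ is then $\frac13\int_0^3(1-e^{-z})\,dz/z=0.563$, while Eq. (9) gives $0.577$.

### 2.3 Pseudo-rapidity Density in Central Collisions

Let $Q$ be the number of wounded partons and $N_{part}$ the number of nucleons that contain one. In every event $Q\le N\,N_{part}$. For any class of events, Eq. (2) then gives

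$$\kappa\equiv\frac{2m\langle Q\rangle}{\langle N_{part}\rangle\,n_{pp}}\le K. \tag{11}$$

If the class is selected without reference to the emitted particles, then $m\langle Q\rangle=\langle n\rangle$. In that case $\kappa$ is the yield per participant pair divided by the p–p yield.

Combining Eqs. (5) and (11) gives our main result. **Under (A)–(C), for all nuclei and all event classes, $\kappa\le K_N(x)$, or equivalently**

$$\boxed{\,N\ \ge\ \frac{2\ln(1-x)}{\ln\left[1-x(2-x)/\kappa\right]}\,}\qquad(\kappa>1). \tag{12}$$

No assumption on the nuclear density or on nucleon correlations has been made. In the extremal model of Section 2.1, the fraction of unwounded partons in the participants tends to zero as the nuclei become thick. Then $\kappa\to K_N(x)$, so the constant cannot be improved.

Experimental classes are selected by multiplicity, which biases the yield per source. This bias is usually estimated by simulation [10]. For the customary negative binomial sources it can be removed exactly, by the device of Robbins [11].

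Let each wounded parton carry a gamma-distributed strength with mean $m$ and scale $\theta$, and let $Y$ be the total strength. Given $Y$, let $n$ have mean $Y$, and let the centrality estimator $V$ be an independent Poisson variable with mean $\epsilon Y$. At fixed $Q$, $Y$ is gamma distributed with mean $mQ$. Integration by parts gives

$$\langle(Y-mQ)\varphi(Y)\rangle=\theta\,\langle Y\varphi'(Y)\rangle .$$

Choose $\varphi(Y)=P(V\ge t\,|\,Y)$, for which $Y\varphi'=t\,P(V=t\,|\,Y)$. Averaging over $Q$, we find for the class $V\ge t$, of probability $c$,

$$m\langle Q\rangle=\langle n\rangle-\theta\,\frac{t\,P(V=t)}{c}. \tag{13}$$

The distribution of $Q$ has dropped out, and $P(V=t)$ is the measured histogram.

The scale $\theta$ is limited by p–p data, where $\langle Y^2\rangle=\theta n_{pp}+m^2\langle Q^2\rangle\ge\theta n_{pp}+n_{pp}^2$. For Poisson emission, $\langle Y^2\rangle/\langle Y\rangle^2$ equals the factorial moment $F_2=\langle n(n-1)\rangle/\langle n\rangle^2$ in any acceptance. Hence

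$$\theta\le n_{pp}(F_2-1). \tag{14}$$

### 2.4 Multiplicity Fluctuations

We now drop (C) and allow arbitrary correlations between partons. For a class selected without reference to the emitted particles, (B) gives the standard superposition formula [12]

$$\omega\equiv\frac{\mathrm{Var}\,n}{\langle n\rangle}=\omega_1+m\,\frac{\mathrm{Var}\,Q}{\langle Q\rangle},$$

where $\omega_1$ refers to one source. Thus $\omega_{AB}\ge\omega_1$ in any such A–B class, for example at fixed impact parameter.

In inelastic p–p events $2\le Q\le2N$. Averaging $(Q-2)(2N-Q)\ge0$ gives the Bhatia–Davis inequality [13], $\mathrm{Var}\,Q\le(\langle Q\rangle-2)(2N-\langle Q\rangle)$. With $\langle Q\rangle=2N/K$ and Eq. (2),

$$\frac{\omega_{pp}-\omega_{AB}}{n_{pp}}\le(K-1)\left(1-\frac KN\right)\le\frac{(N-1)^2}{4N}. \tag{15}$$

The middle expression decreases for $K\ge(N+1)/2$. If $\kappa\ge(N+1)/2$, Eq. (11) therefore allows us to replace $K$ by the measured $\kappa$.

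## 3 Results and Discussions

All numbers below follow by inserting published values into the formulas above.

**Elastic input.** The ratio $\sigma_{el}/\sigma_{tot}$ is $0.257$ at 2.76 TeV and $0.252$ at 7 TeV [14]. We take $x=0.50\pm0.02$ near 5 TeV, allowing for $\delta$ at the level of a few per cent of $\sigma_{el}$. Then $K_3=2.03\pm0.04$, so three independent quarks have $\sigma_q\ge(0.49\pm0.01)\,\sigma_{in}$. The value $\sigma_{in}/3$ used in Ref. [4] is thus excluded for independent quarks. This statement does not use (B), so it also covers emission that depends on the number of collisions.

**Central Pb–Pb collisions.** At 5.02 TeV and $|\eta|<0.5$, ALICE finds $n_{pp}=4.17^{+0.23}_{-0.19}$ [15]. The 0–5% Pb–Pb class has $\langle n\rangle=1943\pm54$ and $\langle N_{part}\rangle=385$ [16].

To apply Eq. (14) we use the p–p distribution for $|\eta|<0.8$ and $0.15<p_T<10$ GeV/$c$. Over non-empty events it has mean 8.21 and standard deviation 7.20 [17]. Hence $\langle n^2\rangle/\langle n\rangle=14.52$, a ratio unaffected by empty events. The inelastic mean in this acceptance lies between about 5.7 and 6.8, if at most 15% of the particles fall below the $p_T$ cut. This gives $F_2\lesssim13.52/5.7=2.37$ and $\theta\lesssim5.7$.

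The classes on either side of the 5% boundary have yields 1850 and 1666 [16]. A finite difference gives $tP(t)\simeq0.025/\ln(1850/1666)=0.24$. The correction in Eq. (13) is then at most about 27. Subtracting all of it,

$$\kappa=\frac{1916}{192.5\times4.17}=2.39\pm0.14,\qquad N\ge3.7\pm0.3. \tag{16}$$

This exceeds $K_3$ by about 2.5 standard deviations. The error is dominated by the inelastic p–p normalization.

The Glauber estimate of $N_{part}$ can be avoided altogether. The 0–2.5% class has $\langle n\rangle=2035\pm52$ and a correction of at most about 60. Using only $N_{part}\le416$ gives $\kappa\ge2.28$ and $N\ge3.5$ at the central values.

**Minimum-bias O–O collisions.** At 5.36 TeV, CMS finds $\langle n\rangle=41.8\pm1.1$ [18]. We take $\sigma_{in}=68.0\pm1.2$ mb and the Glauber value $\sigma_{OO}=1.36\pm0.09$ b from Ref. [19]. The energy dependence measured in Ref. [15] gives $n_{pp}=4.23$. Equation (7) then yields $R_{OO}=0.77\pm0.07$.

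For Eq. (10) we use $\Gamma=e^{-b^2/\beta}$, which has $x=1/2$ and $\sigma_{in}=3\pi\beta/2$, so $\beta=1.44$ fm². The point-nucleon radius of oxygen is 2.58 fm. Before the centre-of-mass shift this corresponds to $\langle s^2\rangle=\frac23\cdot\frac{16}{15}\,(2.58\text{ fm})^2\simeq4.74$ fm².

Under (C), $g_N=\sum c_k\Gamma^k$, so we may take $\ell=\beta$, and

$$\sigma_*=\pi\beta\int_0^1\frac{1-(1-z)^{2/N}}{z}\,dz .$$

For arbitrary correlations, $\sigma_*=\sigma_{in}/N$ and $\ell=7\beta/6$. In both cases $T\le2\pi\beta^2e^{-(M+\ell)/\beta}<0.07$ fm⁴.

**Table 1.** Upper limits compared with data.

| $N$ | Limit on $\kappa$, independent | $\sigma_*$ (mb), independent | Limit on $R_{OO}$, independent | Limit on $R_{OO}$, any correlation |
|---|---|---|---|---|
| 2 | 1.50 | 45.3 | 0.53 | 0.62 |
| 3 | 2.03 | 34.4 | 0.60 | 0.76 |
| 4 | 2.56 | 27.8 | 0.67 | 0.88 |
| 5 | 3.10 | 23.4 | 0.73 | 0.98 |
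| Data | $2.39\pm0.14$ | | $0.77\pm0.07$ | $0.77\pm0.07$ |

Three independent quarks give at most $\langle n\rangle\simeq33$ in O–O collisions, about 2.4 standard deviations below the data. This test involves no centrality selection. It shares $n_{pp}$ with the Pb–Pb test, so the two significances should not be combined as if independent. Four partons pass the Pb–Pb test and fall 1.4 standard deviations short in O–O, while five are compatible with both.

The range found by simulation in Ref. [8] thus starts at the lowest value that any independent-parton geometry can accommodate. By Eq. (6), elastic data and mean yields alone cannot supply a geometry-independent upper limit.

Three quarks can escape these limits in three ways.

*Correlations.* The models of Refs. [6,8] shift the partons to their centre of mass, so Eq. (5) does not apply to them with the measured $x$. When $p$ depends on position only through the separation of the partons, the shift merely translates $\mathbf b$ in each configuration. It leaves $K$ unchanged, and Eq. (5) holds with the value $x_0$ of the unshifted model. To reach $K=2.39$, three quarks need $x_0\le0.31$, which the shift would have to raise to 0.50. The model of Ref. [6] has about 2.8 wounded quarks per p–p event, or $K\simeq2.15$, which is still below Eq. (16). We have not excluded correlated three-quark models in general.

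Equation (15) offers a test of all of them. With $N=3$ and $\kappa=2.39$ it requires

$$\omega_{PbPb}\gtrsim14.52-1.28\times6.8\simeq5.8$$

at every fixed impact parameter, in the acceptance of Ref. [17]. The variance at $b=0$ can be reconstructed from the multiplicity histogram [20]. We do not have that number for this acceptance.

*Diffraction.* Assumption (A) follows Refs. [6–8] in letting every inelastic event wound a parton. If diffractive events wound none, the wounding probability in the eigenstate picture [21] is $1-\langle S^2\rangle\ge1-\langle S\rangle=\Gamma$, for eigenvalues $0\le S\le1$. The derivation of Eq. (5) then goes through with $N$ replaced by $2N$. The resulting limit, $K_6=3.64$, does not constrain three quarks.

*A collision term.* Suppose a fraction $\alpha$ of the p–p yield is proportional to the number of parton collisions, as in the two-component formula of Ref. [4]. That part scales exactly as $AB$, so Eq. (7) becomes $R_{AB}=\alpha+(1-\alpha)(R_A+R_B)/2$. Equation (10) still bounds $R_A$. For three independent quarks, the O–O data then require $\alpha\ge0.4\pm0.2$.

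## 4 Conclusions

We have determined exactly how much multiplicity per participant a wounded-parton model with independent partons can produce. The answer depends only on the number of partons and on the elastic-to-total cross-section ratio, and an explicit model attains it. A second bound relates minimum-bias p–A and A–B yields to p–p data through the nuclear radius. A third constrains fluctuations for arbitrary correlations. These inequalities are exact under the stated assumptions and cover whole classes of geometries that previously had to be simulated one at a time.

Present LHC data favour at least four independent partons, although at 2.5 standard deviations this is not yet an exclusion of three. A better measurement of the inclusive p–p yield would sharpen the test. The yield per participant pair grows roughly as $s^{0.05}$ relative to p–p [15], while $K_N$ falls as the proton becomes blacker. If these trends continue, no fixed number of independent wounded partons can provide a mechanism that is universal in both system size and energy.
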